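# Gelfand–Zeitlin orbits in arbitrary adjoint orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kostant and Wallach integrated the Gelfand–Zeitlin vector fields on $n\times n$ complex matrices to an action of an abelian group $A$. They described the $A$-orbits of maximal dimension, all of which lie in regular adjoint orbits. We study $A$-orbits of any dimension in any adjoint orbit $O$. To each fibre of the Gelfand–Zeitlin map on $O$ we attach a finite graph, and we prove the following.

(1) The Lagrangian $A$-orbits in the fibre correspond to the acyclic orientations of the graph.

(2) The $A$-orbits near which the fibre has only finitely many orbits correspond to certain partial orientations. They are exactly the orbits with reductive isotropy, and exactly the orbits along which the fibre is reduced.

(3) An explicit condition on multiple eigenvalues decides whether the fibre has finitely many $A$-orbits. When it does, (2) lists all of them.

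We also extend the Hessenberg cross-section and the maximality of the Gelfand–Zeitlin algebra to every adjoint orbit.

## 0. Introduction

**0.1.** Let $M(n)$, $n\ge2$, be the space of complex $n\times n$ matrices with its Lie–Poisson structure, and put $I_k=\{1,\dots,k\}$. For $x\in M(n)$ let $x_m$ be the upper left $m\times m$ block, and let $\chi_m=\det(t-x_m)$. The coefficients of $\chi_1,\dots,\chi_n$ generate the Gelfand–Zeitlin algebra $J(n)$. Their common level sets are denoted $M_c(n)$.

Kostant and Wallach [KW] proved that $J(n)$ is maximal Poisson commutative (see also [Ta]) and that Hessenberg matrices form a cross-section of the $M_c(n)$. They integrated the Hamiltonian fields of $J(n)$ to an action of a group $A\cong\mathbb C^{n(n-1)/2}$. Its orbits of maximal dimension consist of the *strongly regular* matrices, and are Lagrangian in regular adjoint orbits.

Bielawski and Pidstrygach [BP] and Colarusso [C] showed that $M_c(n)$ contains $2^j$ such orbits, where $j$ counts the pairs $(m,z)$ with $\chi_m(z)=\chi_{m+1}(z)=0$. Colarusso also parametrized the orbits on which $x_1,\dots,x_{n-1}$ are regular. Panyushev and Yakimova [PY] proved that $J(n)$ is complete on every adjoint orbit, so that the general $A$-orbit in it is Lagrangian. Here we treat every fibre in every adjoint orbit.

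**0.2.** Fix an adjoint orbit $O$ that is not a point, and let $X$ be its closure. Let $h_1,\dots,h_n$ be the monic invariant factors of $t-x$ for $x\in O$, with $h_{i+1}\mid h_i$. Put
$$g_m=h_{n-m+1}\cdots h_n,\qquad v_m=m-\deg g_m,\qquad q_m=h_{n-m}/h_{n-m+1},\qquad r=\sum_{m\in I_{n-1}}v_m .$$
Then $\dim O=2r$, and $g_m$ divides every $m\times m$ minor of $t-x$ for $x\in X$. So $a_m=\chi_m/g_m$ is monic of degree $v_m$, and $a_0=a_n=1$.

Let $B\cong\mathbb C^r$ be the space of tuples $a=(a_1,\dots,a_{n-1})$ of monic polynomials of these degrees. We obtain a map $\Phi:X\to B$. Its fibres $X(a)$ are the nonempty sets $X\cap M_c(n)$. Put
$$O(a)=O\cap X(a),\qquad R_m=q_m\,a_{m-1}a_{m+1},\qquad G(a)=\prod_{m\in I_{n-1}}(\mathbb C[t]/(a_m))^\times .$$
We show in §1.2 that $A$ acts on $X(a)$ through a surjection onto the algebraic group $G(a)$. An $A$-orbit in $O$ is *Lagrangian* if it has dimension $r$.

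Define a graph $\Gamma(a)$ as follows. Its *finite vertices* are the pairs $\pi=(m,z)$ with $m\in I_{n-1}$ and $a_m(z)=0$. They form a set $V$, and $v_\pi$ is the multiplicity of the root $z$ of $a_m$. There is one more vertex, $\infty$. There are two kinds of edges $e$.

- If $(m,z)$ and $(m+1,z)$ are vertices, they are joined, and $w_e=1$.
- If $(m,z)$ is a vertex and $q_m(z)=0$, it is joined to $\infty$, and $w_e$ is the order of $q_m$ at $z$.

**Theorem 0.1.** *For every $O$ and every $a\in B$, the Lagrangian $A$-orbits in $O(a)$ are in bijection with the acyclic orientations of $\Gamma(a)$. Each is a free $G(a)$-orbit, and so is isomorphic to $(\mathbb C^\times)^{|V|}\times\mathbb C^{r-|V|}$.*

See §3.4. The number of these orbits is a product over the paths into which $\Gamma(a)-\infty$ decomposes. A path with $\ell$ vertices contributes $2^{\ell-1}$ if it is not joined to $\infty$. If it is joined to $\infty$ at the levels $m_1<\dots<m_k$, it contributes
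$$2^{\,\ell-m_k+m_1}\prod_{i<k}\big(2^{\,m_{i+1}-m_i+1}-1\big).$$
Indeed, a bridge has two orientations, and a new path of $j$ edges joining the ends of an oriented edge has $2^j-1$ permitted orientations. For regular $O$ the graph is a forest, and one recovers the count of [BP] and [C].

**0.3.** Call an edge $e$ *simple* if $w_e=1$ and $v_\pi=1$ at its finite ends. An *admissible pair* $(F,\sigma)$ consists of a set $F$ of simple edges and an orientation $\sigma$ of the other edges, such that every orientation of $F$ completes $\sigma$ to an acyclic orientation.

**Theorem 0.2.** *For $x\in O(a)$ the following are equivalent.*

*(a) Some neighbourhood of $x$ in $O(a)$ meets only finitely many $A$-orbits.*

*(b) The isotropy group of $x$ in $G(a)$ is reductive.*

*(c) The scheme-theoretic fibre $O(a)$ is reduced at $x$.*

*The $A$-orbits with these properties are in bijection with the admissible pairs. The orbit $L_{F,\sigma}$ has dimension $r-k$, where $k=|F|$, and its isotropy group is a $k$-dimensional torus. At its points $\Phi$ has the local normal form $(p_1^+p_1^-,\dots,p_k^+p_k^-,\xi_1,\dots,\xi_{r-k})$.*

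See §4.2.

**Theorem 0.3.** *For $a\in B$ the following are equivalent.*

*(a) $X(a)$ consists of finitely many $A$-orbits.*

*(b) $O(a)$ consists of finitely many $A$-orbits.*

*(c) The union of the Lagrangian orbits is dense in $O(a)$; equivalently, $O(a)$ is reduced.*

*(d) For each $m\in I_{n-1}$, no multiple root of $a_m$ is a multiple root of $R_m$.*

See §4.3. For regular $O$ one has $X(a)=M_c(n)$, $a_m=\chi_m$ and $R_m=\chi_{m-1}\chi_{m+1}$. So $M_c(n)$ has finitely many $A$-orbits exactly when no $\chi_m$, $m<n$, shares a multiple root with $\chi_{m-1}\chi_{m+1}$. The same condition decides when the strongly regular matrices are dense in $M_c(n)$. That density can fail is noted in [KW, Remark 3.9].

**Theorem 0.4.** *The map $\Phi:O\to B$ has an algebraic cross-section whose values lie in Lagrangian orbits. For regular $O$ it is the Hessenberg cross-section. The restriction of $J(n)$ to $O$ is the polynomial ring $\mathbb C[B]$, and it is maximal Poisson commutative in $\mathbb C[O]$.*

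See §3.5.

**Example 0.5.** Take the fibre where all $x_m$ are nilpotent. For the minimal nilpotent orbit and $n\geq3$, the graph is a cycle of $n$ simple edges. There are $3^n-2^{n+1}+1$ orbits, of which $2^n-2$ are Lagrangian. For Jordan type $(2,2)$ in $M(4)$, the graph is a star with three edges, none simple. There are infinitely many orbits, and exactly eight satisfy Theorem 0.2, all of them Lagrangian.

**0.4.** For nilpotent $O$, the variety $X$ is a Coulomb branch, and much of Theorem 0.4 is implicit in that theory; see [BFN] and [WWY]. We use none of its results, but several ideas come from it. Sections attached to polarizations and extension across codimension two are used in [BFN] and by Teleman [Te]. The function $\Delta$ in §3.3 is a monopole operator. Formula (2.1) is of the type found in [GKLO]. The local model $p^+p^-=y-y'$ appears in [BP].

The new results are Theorems 0.1–0.3. We do not classify the orbits that fail the conditions of Theorem 0.2. Each of them lies on a component of the fibre that is swept out by a continuous family of orbits. We do not treat orthogonal Lie algebras.

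## 1. Preliminaries

**1.1.** The variety $X$ is normal [KP]. It is the union of $O$ and finitely many adjoint orbits of dimension at most $2r-2$. Since $2v_m-v_{m-1}-v_{m+1}=\deg q_m\ge0$, one has $v_m\ge1$ and $\deg R_m=2v_m$ for $m\in I_{n-1}$.

For $i<j$ let $g_ib^+_{ij}$ be the minor of $t-x$ in rows $1,\dots,i$ and columns $1,\dots,i-1,j$. Define $b^-_{ij}$ by interchanging rows and columns. These polynomials lie in $\mathbb C[X][t]$. If $\alpha_{ij}$ denotes a matrix entry, then
$$b^+_{ij}=-\alpha_{ij}t^{v_i-1}+\cdots,\qquad b^-_{ij}=-\alpha_{ji}t^{v_i-1}+\cdots, \tag{1.1}$$
where the dots are terms of lower degree. Put $b_m^\pm=b^\pm_{m,m+1}$.

**Lemma 1.1.** *In $\mathbb C[X][t]$ one has*
$$b_m^+b_m^-\equiv-R_m\pmod{a_m},\tag{1.2}$$
$$a_{i+1}b^\pm_{ij}\equiv b_i^\pm b^\pm_{i+1,j}\pmod{a_i}\qquad(j\ge i+2).\tag{1.3}$$
*In particular*
$$b_m^\pm b_{m+1}^\pm\in(a_m,a_{m+1}).\tag{1.4}$$

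**Proof.** Form the Schur complement of the upper left $(i-1)\times(i-1)$ block of $t-x$. Each of its minors, multiplied by $\chi_{i-1}$, is the corresponding bordered minor of $t-x$.

For (1.2) take $i=m$ and expand the leading $2\times2$ minor. Multiply by $\chi_{m-1}^2/g_m^2$ and use $g_{m-1}g_{m+1}=q_mg_m^2$.

For (1.3) expand the vanishing determinant with rows $i,i,i+1$ and columns $i,i+1,j$ along its first row. Multiply by $\chi_{i-1}^2/(g_ig_{i+1})$. Transposition gives the other sign. QED

**1.2.** Write $x\in X(a)$ in blocks as $\begin{pmatrix}x_m&C\\C'&*\end{pmatrix}$. By Cramer's rule the entries of $\chi_m(t-x_m)^{-1}C$ are, up to sign, $m\times m$ minors of $t-x$. Hence $a_m(t)(t-x_m)^{-1}C$ is polynomial in $t$. For any polynomial $f$,
$$f(t)(t-x_m)^{-1}C-(t-x_m)^{-1}f(x_m)C\quad\text{is polynomial in }t.\tag{1.5}$$
Taking $f=a_m$ gives $a_m(x_m)C=0$. Similarly $C'a_m(x_m)=0$. So a unit $f_m$ of $\mathbb C[t]/(a_m)$ acts by
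$$C\mapsto f_m(x_m)C,\qquad C'\mapsto C'f_m^{-1}(x_m).$$

By [KW, Theorems 3.3 and 3.4], $A$ is a product of commuting groups $A(m)$. The group $A(m)$ acts by conjugation with the elements $\exp p(x_m)\in Gl(m)$, where $\deg p<m$. This is the action of $f_m=e^p \bmod a_m$, and every unit has this form. Thus the group scheme $\mathcal G\to B$ with fibres $G(a)$ acts algebraically on $X$, and its orbits are the $A$-orbits.

For $f\in G(a)$ we have
$$b_m^\pm(f\cdot x)\equiv f_m^{\pm1}\,b_m^\pm(x)\pmod{a_m}.\tag{1.6}$$
Indeed, $-b_m^+/a_m$ is the $(m,1)$ entry of $(t-x_m)^{-1}C$, so (1.5) gives the effect of $f_m$. The other factors of $G(a)$ either fix $x_{m+1}$ or conjugate by elements of $Gl(m-1)$, and so fix $b_m^+$. The argument for $b_m^-$ is the same.

For $x\in O$ the dimension of $A\cdot x$ is the rank of $d\Phi$ at $x$. We call $x$ *Lagrangian* if this rank is $r$.

**1.3.** The next lemma uses a standard argument for spherical pairs. For regular orbits the resulting dimension bound is due to Ovsienko [O].

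**Lemma 1.2.** *The intersection of any adjoint orbit with any $M_c(n)$ is isotropic.*

**Proof.** Let $O_{m+1}\subset M(m+1)$ and $O_m\subset M(m)$ be adjoint orbits. Give their product the form $\omega_{m+1}-\omega_m$. The group $K=Gl(m)$ acts with moment map $\mu(x,x')=x_m-x'$.

The group $K$ has finitely many orbits on pairs $(\mathfrak b,\mathfrak b')$ of Borel subalgebras of $M(m+1)$ and $M(m)$ [H]. So $\mu^{-1}(0)$ is a finite union of sets $K\cdot Z$, where $Z=\mu^{-1}(0)\cap(\mathfrak b\times\mathfrak b')$. An adjoint orbit meets a Borel subalgebra in an isotropic subvariety, and subvarieties of isotropic varieties are isotropic [CG, 3.3.7 and 1.3.30]. Hence $Z$ is isotropic. So is $K\cdot Z$, because the $K$-orbits are orthogonal to $\ker d\mu$. Thus $\mu^{-1}(0)$ is isotropic.

On a dense open part of any component of the given intersection, each $x_m$ stays in one orbit $O_m$. There the pullbacks of $\omega_{m+1}$ and $\omega_m$ agree for all $m$, and $\omega_1=0$. QED

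So the fibres of $\Phi$ have dimension at most $r$, and their parts outside $O$ have dimension less than $r$. Since $X$ is irreducible of dimension $2r$, we obtain the following.

**Corollary 1.3.** *The map $\Phi$ is dominant. Every component of a fibre has dimension $r$ and meets $O$. The scheme $O(a)$ is a local complete intersection, so it is reduced at $x$ exactly when every component through $x$ contains a Lagrangian orbit.*

## 2. Recovering a matrix from its minors

**2.1.** Let $\Omega\subset B$ be the open set where $a_m$ is prime to $R_m$ for all $m$.

**Proposition 2.1.** *The map $x\mapsto(\Phi(x),(b_m^+(x))_m)$ is an equivariant isomorphism $\Phi^{-1}(\Omega)\to\mathcal G|_\Omega$. In particular each fibre over $\Omega$ is a single Lagrangian orbit in $O$.*

**Proof.** Over $\Omega$, (1.2) shows that $b_m^+$ is a unit modulo $a_m$ and determines $b_m^-$. Then (1.3) determines all $b^\pm_{ij}$ by induction on $j-i$, and (1.1) gives the off-diagonal entries. The traces of the $x_m$ give the diagonal.

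These rules define a morphism $\rho:\mathcal G|_\Omega\to M(n)$ that is a left inverse of our map. Our map is therefore injective. Its source is nonempty, and both sides are irreducible of dimension $2r$, so its image is dense. Hence $\rho$ takes values in $X$ and is also a right inverse. Equivariance is (1.6). QED

Suppose that $a\in\Omega$ and that each $a_m$ has simple roots $y_{m,k}$. Expand $b^\pm_{ij}/a_i$ in partial fractions and use (1.3) repeatedly. For $i<j$ this gives
$$-\alpha_{ij}=\sum_{k_i,\dots,k_{j-1}}\ \prod_{m=i}^{j-1}\frac{b_m^+(y_{m,k_m})}{a_m'(y_{m,k_m})}\ \prod_{m=i}^{j-2}\frac1{y_{m,k_m}-y_{m+1,k_{m+1}}}.\tag{2.1}$$
The same formula with $b^-$ gives $-\alpha_{ji}$.

**2.2.** The following lemma constructs matrices outside $\Phi^{-1}(\Omega)$.

**Lemma 2.2.** *Let $S$ be a smooth irreducible variety, and let $S\to B$ be a morphism whose nonempty fibres have dimension $\dim S-r$. Suppose that $u_m^\pm\in\mathbb C[S][t]$ satisfy*
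$$u_m^+u_m^-\equiv-R_m\pmod{a_m},\qquad u_m^\pm u_{m+1}^\pm\in(a_m,a_{m+1}).\tag{2.2}$$
*Then there is a unique morphism $S\to X$ over $B$ along which $b_m^\pm\equiv u_m^\pm\pmod{a_m}$.*

**Proof.** Proposition 2.1 gives the morphism over $\Omega$. We must show that the matrix entries have no pole along any prime divisor $D$ of $S$ lying over $B-\Omega$.

By the hypothesis on fibres, $D$ dominates a component of $B-\Omega$. Near a general point of $D$ the roots of each $a_m$ are therefore simple and holomorphic. At most one difference $y-y'$ in the denominators of (2.1) vanishes there, where $y$ is a root of some $a_m$ and $y'$ is a root of $a_{m+1}$.

Evaluate the second condition of (2.2) at $t=y$. It shows that $y-y'$ divides $u_m^\pm(y)u_{m+1}^\pm(y)$, and hence also $u_m^\pm(y)u_{m+1}^\pm(y')$. So every term of (2.1) is holomorphic there. QED

## 3. Orientations and Lagrangian orbits

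**3.1.** Fix $a^\circ\in B$ and put $\Gamma=\Gamma(a^\circ)$. Consider families $(a_\pi)_{\pi\in V}$ of monic polynomials with $\deg a_\pi=v_\pi$. Let $B'$ be the affine open set of families such that, for $z'\ne z$:

- $a_{m,z}$ is prime to every $a_{m',z'}$;
- $a_{m,z}(z')\ne0$ if $q_m(z')=0$.

The map $B'\to B$ given by $a_m=\prod_z a_{m,z}$ is étale. It sends the point $o$, where $a_{m,z}=(t-z)^{v_{m,z}}$, to $a^\circ$. Let $X'$, $O'$ and $\mathcal G'$ be the pullbacks to $B'$. We identify their fibres over $o$ with those over $a^\circ$. The variety $X'$ is affine and normal, and it is irreducible by Proposition 2.1.

The fibres of $\mathcal G'$ are $\prod_\pi(\mathbb C[t]/(a_\pi))^\times$. The constants form a torus $T=(\mathbb C^\times)^V$, which acts faithfully on $X'$. It is the maximal torus of $G(a^\circ)$.

By [KW, Theorem 2.12], the Hamiltonian field of $\operatorname{tr}\varphi(x_m)$ is $[\varphi'(x_m),x]$. Take $\varphi=t$ near the roots of $a_\pi$ and $\varphi=0$ near the other eigenvalues. This shows that the factor of $T$ indexed by $\pi$ has the sum of the roots of $a_\pi$ as its Hamiltonian, up to sign.

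Suppose that an edge $e$ is oriented from $\pi$ to $\pi'$ and that its finite ends have multiplicity one. Define a circle $\kappa_e:\mathbb C^\times\to T$ by giving $\kappa_e(\tau)$ the component $\tau^{-1}$ at $\pi$ and $\tau$ at $\pi'$, omitting any component at $\infty$. Up to sign its Hamiltonian is $\eta_e=y_\pi-y_{\pi'}$. Here $y_\pi$ is the root of $a_\pi$, and $y_\infty$ stands for the number $z$ of the finite end. For a set of such edges, the $\kappa_e$, or equivalently the $d\eta_e$, are independent exactly when the set contains no cycle.

**3.2.** The part of $B'$ not lying over $\Omega$ is a union of *walls* $W_e$, one for each edge. The wall is defined by the vanishing of the resultant of $a_{m,z}$ and $a_{m+1,z}$, or of $a_{m,z}(z)$. In terms of ordered roots it is the image of a hyperplane. So it is irreducible, and analytically irreducible at $o$.

By Corollary 1.3, a prime divisor $D$ of $X'$ that does not meet $\Phi^{-1}(\Omega)$ dominates a wall $W_e$. We say that $D$ *lies over* $e$. Near a general point of $D$ all roots are simple, and $W_e$ is given by a single coincidence $\eta=0$, where $\eta=y-y'$ or $\eta=y-z$.

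At a finite end $\pi=(m,z)$ of $e$, let $\beta^\pm_\pi$ be the value of $b_m^\pm$ at the root involved. Taking orders along $D$, (1.2) gives
$$\operatorname{ord}\beta_\pi^++\operatorname{ord}\beta_\pi^-=w_e\operatorname{ord}\eta.\tag{3.1}$$
If both ends $\pi,\pi'$ are finite, then (1.4) gives $\operatorname{ord}\beta^\pm_\pi+\operatorname{ord}\beta^\pm_{\pi'}\ge\operatorname{ord}\eta$, as in Lemma 2.2. By (3.1) both inequalities are equalities, so
$$\operatorname{ord}\beta^-_\pi=\operatorname{ord}\beta^+_{\pi'}.\tag{3.2}$$

Given an orientation of $e$, let $N_D\geq0$ be the order of $\beta^-$ at its tail or of $\beta^+$ at its head. By (3.2) these are equal when both are defined. Say that $D$ *agrees* with the orientation if $N_D=0$. By (3.1), $D$ agrees with at most one orientation of $e$.

**3.3.** Let $(F,\sigma)$ be admissible, and extend $\sigma$ to $F$ arbitrarily. Then $F$ is a forest, and contracting its edges leaves no directed cycle or loop. So there is an integer function $\nu$ on the vertices, with $\nu(\infty)=0$, that is constant along the edges of $F$ and strictly increasing along the other edges.

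Choose a root in each tree of $F$, taking $\infty$ for the tree that contains it. Let $\mathcal G''\subset\mathcal G'$ be defined by the conditions $f_\pi=1$ at the other vertices of these trees. Then
$$\mathcal G''\times(\mathbb C^\times)^F\to\mathcal G',\qquad(g,p^+)\mapsto f=g\prod_{e\in F}\kappa_e(p_e^+)\tag{3.3}$$
is an isomorphism. Hence $\mathcal G'$ is a dense open subset of the smooth affine variety
$$Y=\{(g,p^+,p^-)\in\mathcal G''\times\mathbb C^F\times\mathbb C^F:\ p_e^+p_e^-=\eta_e\ \text{ for } e\in F\}.$$
The action of $\mathcal G'$ on itself extends to $Y$, with $\kappa_e(\tau)$ multiplying $p_e^\pm$ by $\tau^{\pm1}$.

Let $X'_{F,\sigma}$ be obtained from $X'$ by deleting every prime divisor that lies over an edge $e\notin F$ and does not agree with $\sigma$.

**Theorem 3.1.** *The set $X'_{F,\sigma}$ is contained in $O'$, and is equivariantly isomorphic to $Y$ over $B'$.*

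**Proof.** For $\pi=(m,z)$ let $u_\pi$ be the following factor of $R_m$. It is the product, over the edges leaving $\pi$, of $a_{\pi'}$ for an edge to a finite vertex $\pi'$, and of $(t-z)^{w_e}$ for an edge to $\infty$. Define $u_m^\pm$ on $\mathcal G'$ by
$$u_m^+\equiv f_\pi u_\pi,\qquad u_m^-\equiv-f_\pi^{-1}R_m/u_\pi\pmod{a_\pi}.$$

These classes extend to $Y$. Indeed, an edge $e\in F$ contributes the factor $\pm\eta_e/p_e^+=\pm p_e^-$ to $u^+$ at its tail and to $u^-$ at its head. It contributes $p_e^+$ to $u^-$ at its tail and to $u^+$ at its head.

The first condition of (2.2) is clear. The second can be checked modulo $(a_\pi,a_{\pi'})$ for each edge $e$ from a finite vertex $\pi$ to a finite vertex $\pi'$. If $e\notin F$, then $u^+$ at $\pi$ is a multiple of $a_{\pi'}$, and $u^-$ at $\pi'$ is a multiple of $a_\pi$. If $e\in F$, both products are multiples of $\eta_e$. So Lemma 2.2 gives a morphism $\psi:Y\to X'$. By Proposition 2.1 it is equivariant and is an isomorphism over $\Omega$.

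Through $\psi$, regard $f_\pi=b_m^+/u_\pi$ as rational on $X'$. Let $D$ lie over an edge from $\pi$ to $\pi'$. By §3.2, the value of $f_\pi$ at the coinciding root has order $-N_D$ along $D$, and that of $f_{\pi'}$ has order $N_D$. An end at $\infty$ is omitted here. All other values of the components of $f$ at roots are units along $D$. Put
$$\Delta=\prod_{\pi\in V}\operatorname{Norm}(f_\pi)^{\nu(\pi)},$$
where the norm is the product of the values at the roots of $a_\pi$. Then
$$\operatorname{ord}_D\Delta=(\nu(\pi')-\nu(\pi))N_D\ge0 .$$
Since $X'$ is normal, $\Delta$ is regular, and $X'_{F,\sigma}=\{\Delta\ne0\}$. The factors $p_e^+$ cancel in $\Delta\circ\psi$, so this function is a unit on $Y$. Thus $\psi(Y)\subset X'_{F,\sigma}$.

Conversely, let $D$ be a divisor over an edge $e$ that meets $X'_{F,\sigma}$. If $e\notin F$, then $N_D=0$, so $f$ and $f^{-1}$ are regular along $D$. If $e\in F$, then $p_e^+$ has order $N_D\le\operatorname{ord}\eta_e$, while $g$ and the other $p^+_{e'}$ are invertible along $D$. In both cases all coordinates of $Y$ are regular along $D$. By normality $\psi^{-1}$ is regular on $X'_{F,\sigma}$.

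Finally, the Poisson tensor of the smooth variety $X'_{F,\sigma}$ degenerates exactly outside $O'$. That locus has codimension at least two. It is also the zero set of a Pfaffian, so it is empty. QED

The fibre of $Y$ over $o$ consists of $3^{|F|}$ orbits. Let $L_{F,\sigma}\subset O(a^\circ)$ be the closed one, given by $p^+=p^-=0$. Its isotropy group is the torus generated by the $\kappa_e$, $e\in F$. Near it $\Phi$ has the normal form stated in Theorem 0.2.

A point of $L_{F,\sigma}$ determines $(F,\sigma)$. For $e\in F$ it lies on the divisors $p_e^\pm=0$, which agree with opposite orientations of $e$. For $e\notin F$ it lies on at least one divisor over $e$, and all such divisors agree with $\sigma$. Hence distinct admissible pairs give distinct orbits.

**3.4.** We now show that this construction gives all Lagrangian orbits.

**Lemma 3.2.** *Let $x\in O(a^\circ)$ be Lagrangian. For each edge $e$, exactly one prime divisor $D_e$ over $e$ passes through $x$. It agrees with an orientation of $e$, and the resulting orientation of $\Gamma$ is acyclic.*

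**Proof.** The first assertion holds because $\Phi$ is a submersion at $x$ and $W_e$ is analytically irreducible at $o$.

Pull a neighbourhood of $x$ back to the space of ordered roots $y_{\pi,i}$. We obtain a manifold on which these roots are part of a coordinate system. By (1.2) and unique factorization, each $b_m^\pm(y_{\pi,i})$ is a unit times a product of powers of the forms $y_{\pi,i}-y_{\pi',j}$ and $y_{\pi,i}-z$ belonging to the edges at $\pi$. The exponent of a form belonging to $e$ is the order of $\beta_\pi^\pm$ along $D_e$.

Draw an arrow along $e$ out of $\pi$ if its exponent in $b^+$ is positive. Draw one into $\pi$ if its exponent in $b^-$ is positive. By (3.1) and (3.2), an edge with finite ends receives exactly one arrow, and an edge at $\infty$ receives one or two. If $e$ receives only one arrow, then $D_e$ agrees with it. So it suffices to exclude a closed directed path
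$$\infty\to\pi_1\to\cdots\to\pi_\ell\to\infty,\qquad\ell\ge1,$$
where the $\pi_j$ have a common $z$ and consecutive levels.

Suppose there is one. Call the roots $y_{\pi_j,1}$ *special*. Choose a point $x'$ close to $x$ at which all special roots equal $z$ and all other roots are general. Then $x'$ is still Lagrangian.

Consider a term of (2.1) that involves a special root. Each denominator vanishing at $x'$ belongs to an edge of the path, and is cancelled by a factor of $b^+$ at the tail of that edge. Among the $\pi_j$ whose special roots occur in the term, take the last. Its outgoing edge supplies a factor that is not cancelled and that vanishes at $x'$. So the term is holomorphic at $x'$ and vanishes there. The same holds for $b^-$, using heads and the first such $\pi_j$.

Let $f(\tau)$ be the local section of $\mathcal G'$ with value $\tau$ at $y_{\pi_1,1}$ and value $1$ at all other roots. Over $\Omega$, its action changes only terms of the kind just considered, and multiplies them by $\tau^{\pm1}$. By continuity $f(\tau)$ fixes $x'$ for all $\tau\in\mathbb C^\times$. This contradicts the fact that $x'$ is Lagrangian. QED

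**Proof of Theorem 0.1.** For an acyclic orientation $\sigma$, Theorem 3.1 shows that the fibre of $X'_{\emptyset,\sigma}$ over $o$ is the single free orbit $L_{\emptyset,\sigma}$. These orbits are distinct. By Lemma 3.2 every Lagrangian point lies in one of them. QED

**3.5. Proof of Theorem 0.4.** Apply Lemma 2.2 to $S=B$, with
$$u_m^+=q_ma_{m+1},\qquad u_m^-=-a_{m-1}.$$
This gives a section $s:B\to X$.

Given $a^\circ$, orient all edges of $\Gamma$ towards the higher level or towards $\infty$. This orientation $\sigma$ is acyclic. Over $B'$, the polynomial $q_ma_{m+1}$ is $u_\pi$ times a unit modulo $a_\pi$. So $s$ is a section of $X'_{\emptyset,\sigma}$, and $s(a^\circ)\in L_{\emptyset,\sigma}\subset O$.

If $O$ is regular, the Hessenberg matrices in $O$ with ones on the subdiagonal form a section [KW, Theorem 0.1]. They satisfy $b_m^-=-a_{m-1}$, so this section is $s$.

Since $\Phi$ is surjective, $J(n)$ restricts to $\mathbb C[B]$. A function $\varphi\in\mathbb C[O]$ that Poisson commutes with $J(n)$ is constant on $A$-orbits. By Proposition 2.1 it equals $\varphi\circ s\circ\Phi$ over $\Omega$, and hence everywhere. QED

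## 4. Orbits of smaller dimension

**4.1.** Keep the notation of §3. Call an edge *free at* $x\in O(a^\circ)$ if each of its two orientations agrees with some prime divisor through $x$.

**Lemma 4.1.** *Let $E$ be a set of edges that are free at $x$ and whose finite ends have multiplicity one. Then each $e\in E$ is simple, $\kappa_e$ fixes $x$, and $E$ contains no cycle.*

**Proof.** The function $\eta_e$ vanishes on two prime divisors through the smooth point $x$, so it is a product of two nonunits there. Thus $d\eta_e=0$ at $x$, and the Hessian has rank at most two. So $\kappa_e$ fixes $x$ and has at most two nonzero weights on $T_xO$, counted with multiplicity.

A subtorus of $T$ that fixes $x$ acts faithfully and symplectically on $T_xO$. Hence these weights are $1$ and $-1$. Choose local coordinates in which $\kappa_e$ is linear, with $p^\pm$ of weights $\pm1$ and the other coordinates invariant.

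The function $\eta_e$ is invariant, vanishes on the fixed locus, and has nonzero Hessian. So it is a unit times $p^+p^-$, and the two divisors are $p^\pm=0$. At a finite end $\pi$ the function $\beta_\pi^+$ has weight $\pm1$ by (1.6). Its orders along the two divisors therefore differ by one. These orders are $0$ and $w_e$, so $w_e=1$.

Now consider the torus generated by all the $\kappa_e$, $e\in E$. Each $\kappa_e$ pairs nontrivially with just one pair $\pm\lambda_e$ of its weights on $T_xO$. Distinct edges have nonproportional $\kappa_e$, so by faithfulness they give distinct pairs. Hence the $\kappa_e$ are independent, and $E$ contains no cycle. QED

**4.2. Proof of Theorem 0.2.** By Theorem 3.1, points of $L_{F,\sigma}$ satisfy (a) and (b). By Corollary 1.3, (a) implies (c).

Assume (b). Then the unipotent radical of $G(a^\circ)$ has trivial isotropy at $x$, and so at all nearby points of the fibre. Let $Z$ be a component of the fibre through $x$. Its general points have a common isotropy group $H\subset T$, which fixes $Z$ pointwise. If $\dim H>0$, the fixed locus of $H$ in $O'$ is symplectic of dimension less than $2r$. It cannot contain the $r$-dimensional isotropic variety $Z$. So $Z$ contains a Lagrangian orbit, and (c) holds.

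It remains to show that (c) implies $x\in L_{F,\sigma}$ for an admissible pair. Assume (c), so that every component of the fibre through $x$ is the closure of a Lagrangian orbit.

A prime divisor through $x$ over an edge has dimension $2r-1$ and maps to a wall of dimension $r-1$. It therefore contains one of these components. By Lemma 3.2 it agrees with an orientation of that edge. Let $F$ be the set of edges free at $x$. On each other edge, let $\sigma$ be the orientation with which the divisors through $x$ agree.

*Step 1: every $e\in F$ is simple.* Take divisors $D^+$ and $D^-$ through $x$ that agree with opposite orientations of $e$. Let $Z$ be a component through $x$ of $D^+\cap D^-\cap O'$. Since $O'$ is smooth, $\dim Z\ge2r-2$.

By Lemma 3.2, $Z$ contains no Lagrangian point over $o$. So its fibre over $o$ has dimension at most $r-1$ at $x$. After replacing $Z$ by a neighbourhood of $x$, the same bound holds for all its fibres. Hence $Z$ dominates $W_e$.

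At a general point of $W_e$ the graph has a single edge, with the same $w_e$ and with finite ends of multiplicity one. This edge is free at the points of $Z$ lying there. Lemma 4.1, applied with that base point, gives $w_e=1$.

Suppose that an end $\pi=(m,z)$ of $e$ has $v_\pi\ge2$. Lift $Z$ to an irreducible variety $\tilde Z$ over the space of ordered roots. After renumbering, $y_{\pi,1}$ is the coinciding root on $\tilde Z$. The locus $y_{\pi,2}=y_{\pi,1}$ in $\tilde Z$ is nonempty, since it contains the point over $x$. It has dimension at least $2r-3$ and fibres of dimension at most $r-1$. So it dominates the $(r-2)$-dimensional space defined by these two coincidences.

We obtain a point $x'\in Z$ at which $a_m$ has a double root $y$ that is a simple root of $R_m$, and at which there is no other coincidence. By (1.2), one of $b_m^\pm(x')$ is nonzero at $y$. Then all divisors over $e$ through $x'$ agree with the same orientation. This contradicts $x'\in D^+\cap D^-$.

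*Step 2: $(F,\sigma)$ is admissible.* By Step 1 and Lemma 4.1, the $\eta_e$ with $e\in F$ are part of a coordinate system on $B'$ centred at $o$.

Given an orientation of $F$, choose for each $e\in F$ a divisor through $x$ that agrees with it. Intersect these divisors with the zero set of the other $r-|F|$ coordinates. The result lies in $O(a^\circ)$ near $x$ and has dimension at least $r$ at $x$. So it contains Lagrangian points arbitrarily close to $x$. The orientation attached to such a point by Lemma 3.2 is the given one on $F$ and is $\sigma$ elsewhere. It is therefore acyclic.

By construction $x\in X'_{F,\sigma}$. By Lemma 4.1 all $\kappa_e$ with $e\in F$ fix $x$. Hence $x\in L_{F,\sigma}$. QED

**4.3. Proof of Theorem 0.3.** Clearly (a) implies (b), and (b) implies (c) by Corollary 1.3.

Assume (d), and let $x\in X(a)$. If $v_\pi\ge2$ for $\pi=(m,z)$, then by (1.2) one of $b_m^\pm(x)$ is nonzero at $z$. By (1.6), every element fixing $x$ has trivial component at $\pi$. So the isotropy group of $x$ lies in $T$.

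The group attached in §0.2 to the adjoint orbit of $x$ is a quotient of $G(a)$, compatibly with the actions. So the isotropy of $x$ in that group is reductive too. Apply Theorem 0.2 to each of the finitely many adjoint orbits in $X$. This gives (a).

Finally suppose that (d) fails at $a^\circ$. Let $z$ be a multiple root of both $a_m^\circ$ and $R_m^\circ$, and let $\mu\ge2$ be the smaller multiplicity. For $\delta\in\mathbb C^\times$ put
$$S=\{(a,\zeta)\in B\times\mathbb C:\ \delta a_m(\zeta)=R_m(\zeta)\}.$$
Solving for the constant term of $a_m$ shows that $S$ is an affine space. It is finite over $B$, because $\deg R_m>\deg a_m$.

For $j\ne m$ let $j'$ be the neighbour of $j$ nearer to $m$, and $j''$ the other neighbour. Define
$$\begin{aligned}
u_m^+&=t-\zeta, & u_m^-&=(\delta a_m-R_m)/(t-\zeta),\\
u_j^+&=u_m^-, & u_j^-&=-\delta^{-1}u_m^+\,q_j\,a_{j''} &&(|j-m|=1),\\
u_j^+&=a_{j'}, & u_j^-&=-q_j\,a_{j''} &&(|j-m|\ge2).
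\end{aligned}$$
We have $u_m^+u_m^-=\delta a_m-R_m$, and $a_{m\pm1}$ divides $R_m$. The conditions (2.2) follow at once. Lemma 2.2, evaluated at $(a^\circ,z)$, gives a point $x_\delta\in X(a^\circ)$ with
$$b_m^+\equiv t-z,\qquad b_m^-\equiv(\delta a_m^\circ-R_m^\circ)/(t-z)\pmod{a_m^\circ}.$$

For all but finitely many $\delta$, the orders of $b_m^+$ and $b_m^-$ at $z$ are therefore $1$ and $\mu-1$. At nearby points of $X(a^\circ)$ neither order can increase, while their sum is at least $\mu$ by (1.2). So a neighbourhood of $x_\delta$ in $X(a^\circ)$ lies in the closed $A$-stable set
$$Z=\{x\in X(a^\circ):\ b_m^+(z)=b_m^-(z)=0\}.$$

On $Z$ consider the regular function
$$\theta=\Big(\frac{b_m^+b_m^-+R_m^\circ}{a_m^\circ}\Big)(z).$$
Because $b_m^\pm(z)=0$, this value does not change when multiples of $a_m^\circ$ are added to $b_m^\pm$. Nor does it change when $b_m^+b_m^-$ is multiplied by a polynomial congruent to $1$ modulo $a_m^\circ$. Hence $\theta$ is $A$-invariant by (1.6), and $\theta(x_\delta)=\delta$.

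If (c) held, each such $x_\delta$ would lie in the closure of a Lagrangian orbit, since $O(a^\circ)$ is dense in $X(a^\circ)$. That orbit would meet $Z$, hence lie in $Z$, and $\theta$ would equal $\delta$ on it. By Theorem 0.1 there are only finitely many Lagrangian orbits, whereas there are infinitely many $\delta$. So (c) fails. QED
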